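\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1.15in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[vlined,ruled,algo2e]{algorithm2e}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\Bscr}{\mathcal{B}}
\newcommand{\Nscr}{\mathcal{N}}
\newcommand{\Wscr}{\mathcal{W}}
\newcommand{\odd}{\mathrm{odd}}
\newcommand{\LP}{\mathrm{LP}}
\newcommand{\Ein}{E_{\mathrm{in}}}
\newcommand{\Eout}{E_{\mathrm{out}}}
\newcommand{\vis}{\mathrm{vis}}
\newcommand{\crs}{\mathrm{cr}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\symdiff}{\bigtriangleup}

\title{$T$-tours within $3/2$ of the LP value,\\ up to a few spanning tree edges}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
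A $T$-tour in a graph is a connected spanning multi-subgraph whose set of odd-degree vertices is $T$.
It is open whether the standard LP relaxation of the minimum-cost $T$-tour problem has integrality ratio $\frac32$.
This is known for unit costs (Seb\H{o} and Vygen [2014]) and for $|T|=2$ (Li [2026]).

We prove a common generalization of these two theorems.
For arbitrary nonnegative costs and every nonempty $T$, we compute in polynomial time a $T$-tour of cost at most
$\frac32\LP+\sum_{i=1}^{2|T|-4}(m_i-\mu)$, where $m_1\ge m_2\ge\dots$ are the edge costs of a minimum spanning tree and $\mu$ is the smallest of them.
In particular, the integrality ratio tends to $\frac32$ on $n$-vertex instances with $|T|=o(n)$ and costs within a constant factor of each other.
We do not remove the additive term, but we show that doing so would strengthen Wolsey's theorem for the TSP.
\end{abstract}

\section{Introduction}

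Let $G=(V,E)$ be a connected loopless graph with $n$ vertices and edge costs $c:E\to\mathbb{R}_{\ge0}$, and let $T\subseteq V$ have even cardinality.
For a multi-subset $H$ of $E$, let $\odd(H)$ be the set of vertices of odd degree in $(V,H)$.
We call $H$ a \emph{$T$-join} if $\odd(H)=T$, and a \emph{$T$-tour} if moreover $(V,H)$ is connected.
The $T$-tour problem asks for a cheapest $T$-tour.
For $T=\emptyset$ it is the traveling salesman problem (TSP), and for $|T|=2$ it is the Path TSP.
We write $\LP$ for the value of its standard relaxation, stated as \eqref{eq:lp} below.

For the TSP, Wolsey~\cite{Wol80} showed that the algorithm of Christofides~\cite{Chr76} and Serdyukov~\cite{Ser78} finds a tour of cost at most $\frac32\LP$.
The natural goal is the same bound for every $T$.
No smaller factor is possible when $T\neq\emptyset$.
Take a cycle of even length $n$ with unit costs, and place $T$ so that the two $T$-joins without repeated edges have $\frac n2$ edges each.
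Then $\LP\le n$, while every $T$-tour costs at least $\frac32n-2$.

For the Path TSP, An, Kleinberg, and Shmoys~\cite{AKS15} started a sequence of improved upper bounds, which includes \cite{Seb13,GV18,SvZ19}.
Li~\cite{Li26} recently reached $\frac32$.
For general $T$, Cheriyan, Friggstad, and Gao~\cite{CFG15} proved the bound $\frac{13}8$, Seb\H{o}~\cite{Seb13} proved $\frac85$, and Traub~\cite{Tra20} proved $\frac{11}7$.
If all edges have cost one, Seb\H{o} and Vygen~\cite{SV14} obtain $\frac32$ for every $T$ by ear-decompositions.
Dynamic programming gives approximation ratios slightly below $\frac32$ when $|T|$ is constant~\cite{TVZ22,KKO21}, but it does not bound the integrality ratio.

The two tight results, \cite{SV14} and \cite{Li26}, thus have unrelated hypotheses and unrelated proofs.
Our main theorem contains both.
Let $m_1\ge\dots\ge m_{n-1}$ be the edge costs of a minimum spanning tree.
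Put $\mu:=m_{n-1}=\min_{e\in E}c(e)$, and $m_i:=\mu$ for $i\ge n$.

\begin{theorem}\label{thm:main}
There is a deterministic polynomial-time algorithm that, for every instance with $T\ne\emptyset$, computes a $T$-tour of cost at most
\[
 \tfrac32\,\LP+\Delta,\qquad\text{where}\qquad \Delta:=\sum_{i=1}^{2|T|-4}(m_i-\mu).
\]
\end{theorem}

We have $\Delta=0$ if $|T|=2$.
We also have $\Delta=0$, for every $T$, if all edges of a minimum spanning tree have the same cost, whatever the other edges cost.
If all costs lie in $[1,K]$, then $\LP\ge n-1$, and the ratio is at most
\[
 \frac32+\frac{(2|T|-4)(K-1)}{n-1}.
\]
Together with the cycle example, this shows that the integrality ratio tends to $\frac32$ whenever $K|T|=o(n)$.
To our knowledge, no bound below $\frac{11}7$ had been published in this regime, even for $|T|=4$ and $K=2$.

Theorem~\ref{thm:main} falls short of the bound $\frac32\LP$ for all instances.
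Since $\Delta$ can be a constant fraction of $\LP$, it also does not improve the worst-case ratio $\frac{11}7$.
In Section~\ref{sec:barrier} we show that replacing $2|T|-4$ by any sublinear function would already give the bound $\frac32\LP$ in general.
We also show that this bound would imply a statement about ordinary tours that Wolsey's analysis does not provide.

Our proof builds directly on Li's~\cite{Li26}.
We take from that paper the greedy raising of narrow cuts, the decomposition into blocks, the use of matroid intersection, the charging of reconnection along a spanning tree of the blocks, and a lemma on joins.
There the blocks form a path, and here they form a tree.
What we add is the treatment of branching and an analysis that uses three different estimates at different cost scales.

\section{Narrow cuts and blocks}\label{sec:prelim}

We work with the relaxation
\begin{equation}\label{eq:lp}
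\begin{aligned}
 \min\ c(x)\quad\text{s.t.}\quad
 x(\delta(U))&\ge2 &&\text{for }\emptyset\ne U\subsetneq V\text{ with }|U\cap T|\text{ even},\\
 x(\delta(\Wscr))&\ge|\Wscr|-1 &&\text{for every partition }\Wscr\text{ of }V,\\
 x&\ge0.
\end{aligned}
\end{equation}
Here $\delta(U)$ is the set of edges leaving $U$, and $\delta(\Wscr)$ is the set of edges joining different classes of $\Wscr$.
We write $E[U]$ for the set of edges inside $U$.
An optimum solution $x$ can be computed in polynomial time (see~\cite{Tra20}), and we fix one.
The partition constraints say that $x$ dominates a convex combination of incidence vectors of spanning trees~\cite[Chapter~50]{Sch03}.

Fix a root $r\in T$ and let
\[
 \Nscr:=\{U:\ \emptyset\ne U\subseteq V\setminus\{r\},\ x(\delta(U))<2\}.
\]
The cuts $\delta(U)$ with $U\in\Nscr$ are called \emph{narrow}.
Every $U\in\Nscr$ has $|U\cap T|$ odd.
All cuts have $x$-value at least $1$, so $\Nscr$ can be listed in polynomial time~\cite{NNI97}.
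The following is known~\cite{CFG15}.

\begin{lemma}\label{lem:laminar}
The family $\Nscr$ is laminar.
\end{lemma}
\begin{proof}
Suppose that $U,W\in\Nscr$ and that $U\cap W$, $U\setminus W$, and $W\setminus U$ are nonempty.
Either both $U\cap W$ and $U\cup W$, or both $U\setminus W$ and $W\setminus U$, contain an even number of vertices of $T$.
By submodularity or posimodularity of the cut function, $x(\delta(U))+x(\delta(W))\ge4$, a contradiction.
\end{proof}

We raise the narrow cuts as in~\cite{Li26}.
Order the edges by nondecreasing cost.
Go through them from last to first, and set
\[
 u_e:=\max\Big(\{0\}\cup\big\{2-x(\delta(U))-u(\delta(U)\setminus\{e\}):\ U\in\Nscr,\ e\text{ is the first edge of }\delta(U)\big\}\Big).
\]
Let $y:=x+u$ and $\Bscr:=\{U\in\Nscr:y(\delta(U))=2\}$.
The cuts $\delta(U)$ with $U\in\Bscr$ are the \emph{boundary cuts}.

\begin{lemma}\label{lem:raise}
Every cut has $y$-value at least $2$, and $0\le u\le1$.
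If $u_e>0$, then $e$ is the first edge of some boundary cut.
\end{lemma}
\begin{proof}
A narrow cut has value at least $2$ once its first edge has been processed, and its value does not change afterwards.
If $u_e>0$, a cut attaining the maximum ends with value exactly $2$.
Finally, $u_e\le1$ because every cut has $x$-value at least $1$.
\end{proof}

If $\Bscr=\emptyset$, then $u=0$, so $\frac12x$ dominates a convex combination of $Q$-joins for every even set $Q$~\cite{EJ73}.
A minimum spanning tree plus a cheapest parity correction then costs at most $\frac32\LP$.
From now on we assume $\Bscr\ne\emptyset$.

For $U\in\Bscr\cup\{V\}$, the \emph{children} of $U$ are the maximal members of $\Bscr$ properly contained in $U$.
The \emph{block} of $U$ is the set $A$ of vertices of $U$ that lie in no child.
Blocks may be empty, and we regard the blocks of different sets $U$ as different.
The \emph{sides} of $A$ are the children of $U$ and, if $U\ne V$, the set $V\setminus U$.
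Let $d_A$ be the number of sides.
The blocks are the nodes of a tree, the \emph{block tree}, whose edges correspond to the boundary cuts and in which $A$ has degree $d_A$.

The sides of $A$ partition $V\setminus A$.
Each of them contains an odd number of vertices of $T$ and defines a boundary cut.
Hence
\begin{equation}\label{eq:block}
 |A\cap T|\equiv d_A\pmod2\qquad\text{and}\qquad y(\delta(A))\le2d_A.
\end{equation}
An edge is \emph{inner} if both ends lie in one block, and \emph{outer} otherwise.
We denote these edge sets by $\Ein$ and $\Eout$.
The outer edges are exactly the edges of the boundary cuts, and $u$ vanishes on $\Ein$.

We need one result of Li as a black box.

\begin{lemma}[Cut-Crossing Lemma, {\cite[Lemma~5.1]{Li26}}]\label{lem:li}
Let $(V',E')$ be a loopless multigraph, and let $y'\in[0,1]^{E'}$ have value at least $2$ on every cut.
Let $Q\subseteq V'$ have even cardinality, and let $\emptyset\ne K\subsetneq V'$.
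Then there is a random $Q$-join $J$ with $\Ex[\chi^J]\le\frac12y'$ and $\Pr[J\cap\delta(K)\ne\emptyset]\ge\frac12$.
\end{lemma}

Our joins are multisets.
So the assumption $y'\le1$ can be dropped, by splitting edges into parallel copies.

\section{Outline of our approach}\label{sec:outline}

Seb\H{o} and van Zuylen~\cite{SvZ19} introduced the following scheme, and Traub~\cite{Tra20} carried it over to $T$-tours.
Delete some edges of a spanning tree, correct the parities of the remaining forest, and reconnect with doubled edges.
Like Li, we delete all outer edges.

Let $F\subseteq\Ein$ be a forest.
We call an $(\odd(F)\symdiff T)$-join \emph{admissible} for $F$ if it has exactly one edge in every boundary cut.
For a multiset $H$ of edges, let $\kappa(H)$ be the minimum cost of an edge set $R$ for which $(V,H+R)$ is connected, where $+$ is the union of multisets.
The $T$-tour obtained from $F$ and an admissible join $J$ costs $c(F)+c(J)+2\kappa(F+J)$.

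In Section~\ref{sec:reconnect} we define a function $\Psi$ that satisfies
\begin{equation}\label{eq:Psi}
 2\kappa(F+J)\le\kappa(F)+\Psi(F,J)
\end{equation}
and is simple enough to be optimized over $J$.
The algorithm is as follows.

\medskip
\begin{algorithm2e}[H]
\begin{enumerate}\itemsep0pt
\item Compute $x$, $u$, the boundary cuts, and the blocks.
\item Compute the distribution over spanning trees given by Lemma~\ref{lem:forest}.
\item For every tree $S$ in its support, let $F_S:=S\cap\Ein$, and compute\\ an admissible join $J_S$ for $F_S$ that minimizes $c(J_S)+\Psi(F_S,J_S)$.
\item Compute a cheapest set $R_S$ such that $(V,F_S+J_S+R_S)$ is connected.
\item Output a cheapest one among the $T$-tours $F_S+J_S+R_S+R_S$.
\end{enumerate}
\caption{Deleting all outer edges\label{alg:main}}
\end{algorithm2e}
\medskip

The deleted edges reconnect $F_S$, so $c(F_S)+\kappa(F_S)\le c(S)$, which is at most $c(x)$ on average.
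We will construct a random admissible join of expected cost at most $\frac12c(x)+\frac12c(u)$.
It remains to show that $\Psi$ is at most $\Delta-\frac12c(u)$ on average.

When $|T|=2$, the outer edges of an admissible join form a single path through the blocks, and the forest can be chosen with at most two components in each block.
Both properties fail for general $T$.
We control the damage separately for each threshold $h$, after contracting all edges of cost at most $h$.
\begin{itemize}\itemsep0pt
\item If nothing has been contracted, we lose nothing, because every outer edge of the join is a bridge.
\item For intermediate $h$, each of the two failures costs at most $|T|-2$ edges.
\item If few vertices remain, we lose at most their number minus one.
\end{itemize}
Integrating these losses over $h$ gives $\Delta$.
The first estimate does not use the cut-crossing property, and on its own it gives a short proof of the bound for unit costs.

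\section{Choosing the forests}\label{sec:forest}

For a spanning tree $S$ and a nonempty block $A$, let $k_A:=|A|-|S\cap E[A]|$.
This is the number of components of $F_S$ inside $A$.

\begin{lemma}\label{lem:forest}
We can compute in polynomial time an explicit distribution over spanning trees $S$ with $\Ex[\chi^S]\le x$ such that, for every nonempty block $A$,
\begin{enumerate}\itemsep0pt
\item[(i)] $k_A\le d_A$ for every tree in the support;
\item[(ii)] $\Ex[k_A]\le\frac12y(\delta(A))$;
\item[(iii)] $\Ex[k_A]\le\frac12x(\delta(A))$ if $A\cap T=\emptyset$.
\end{enumerate}
\end{lemma}
\begin{proof}
The forest polytope of a graph with edge set $E'$ is a polymatroid.
So for $z\ge0$, all maximal vectors below $z$ in this polytope have the same coordinate sum, namely $\min_{B\subseteq E'}(\mathrm{rank}(B)+z(E'\setminus B))$, and they can be found greedily~\cite[Chapters~40 and~44]{Sch03}.
For each nonempty block $A$, choose such a maximal vector below $x$ in the graph $(A,E[A])$.
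Extend the sum of these vectors to a maximal vector $x'\le x$ in the forest polytope of $G$.
Since $x$ dominates a convex combination of spanning trees, $x'(E)=n-1$.
Thus $x'$ lies in the spanning tree polytope.

Fix $A$, and let $\Wscr$ be the partition of $A$ into the components of a minimizing set $B$.
Let $D$ be the set of edges of $E[A]$ that join different classes of $\Wscr$.
Then
\[
 |A|-x'(E[A])\le|\Wscr|-x(D).
\]
Since $u$ vanishes on $D$,
\[
 2|\Wscr|\le\sum_{W\in\Wscr}y(\delta(W))=2x(D)+y(\delta(A)).
\]
With \eqref{eq:block} this gives $|A|-x'(E[A])\le\frac12y(\delta(A))\le d_A$.
If $A\cap T=\emptyset$, then $x(\delta(W))\ge2$ for all $W\in\Wscr$, and the same computation gives $|A|-x'(E[A])\le\frac12x(\delta(A))$.
Hence (ii) and (iii) hold for every distribution with marginals $x'$.

For (i), note that $\mathbf1-x'$ lies in the base polytope of the cographic matroid of $G$.
It also lies in the polytope of the partition matroid that allows $|E[A]|-|A|+d_A$ elements from each $E[A]$ and any number of outer edges.
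By the matroid intersection theorem~\cite[Chapter~41]{Sch03}, it is a convex combination of common independent sets, and such a combination can be computed in polynomial time.
All sets in the combination have $|E|-n+1$ elements.
Their complements are therefore spanning trees, and they satisfy (i).
\end{proof}

\section{Correcting parities along the block tree}\label{sec:join}

In this section we fix a forest $F\subseteq\Ein$ and put $Q:=\odd(F)\symdiff T$.
In every nonempty block $A$, one component $K_A$ of $(V,F)$ is distinguished; we choose it in Section~\ref{sec:reconnect}.
For a join $J$, let $\vis_A(J)\in\{0,1\}$ indicate whether $J\cap\delta(A)\ne\emptyset$.
Let $\crs_A(J)\in\{0,1\}$ indicate whether $J\cap\delta(K_A)\ne\emptyset$.

For every block $A$, empty or not, let $G_A$ arise from $G$ by contracting each side of $A$ to a \emph{side vertex} and deleting loops.
Let $Q_A$ consist of $Q\cap A$ and all side vertices.
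No edge of $F$ leaves a side, so every side contains an odd number of vertices of $Q$.
Hence $|Q_A|$ is even.

\begin{lemma}\label{lem:join}
There is a random admissible join $J$ such that $\Ex[\chi^J]\le\frac12y$, with equality on all outer edges, and such that for every nonempty block $A$
\[
 \Ex[\vis_A(J)]\ge\frac{y(\delta(A))}{2d_A}\qquad\text{and}\qquad\Ex[\crs_A(J)]\ge\frac12 .
\]
\end{lemma}
\begin{proof}
Apply Lemma~\ref{lem:li} to $G_A$, $y$, $Q_A$, and $K_A$.
If $A$ is empty, use any side vertex in place of $K_A$.
We obtain a random $Q_A$-join $J_A$.
At a side vertex, its degree is odd and has expectation at most $1$.
So this degree is always $1$, and each edge $e$ at that vertex is used with probability exactly $\frac12y_e$.

Two adjacent blocks therefore induce the same distribution on the edges of the boundary cut between them.
Sample the joins $J_A$ from the root of the block tree downwards.
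Each time, condition on agreeing with the parent block on the common cut.
This preserves the distribution of every $J_A$.

An outer edge occurs in $G_A$ exactly for the blocks $A$ on the path between the blocks of its ends.
By the agreement, it belongs to all of the corresponding joins $J_A$ or to none.
Let $J$ consist of the outer edges chosen in this way and the inner edges of all $J_A$.
Then the image of $J$ in $G_A$ is $J_A$ for every $A$.
So $J$ is admissible, has the claimed marginals, and satisfies the bound on $\crs_A$.
Finally, $|J\cap\delta(A)|\le d_A\cdot\vis_A(J)$, and the left-hand side has expectation $\frac12y(\delta(A))$.
\end{proof}

\begin{lemma}\label{lem:bridge}
Let $J$ be admissible, and let $e\in J$ be an outer edge.
Then $e$ is a bridge of $(V,F+J)$, and its component contains a vertex of $T$.
\end{lemma}
\begin{proof}
For some $U\in\Bscr$, the edge $e$ is the only edge of $F+J$ in $\delta(U)$.
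Let $Z$ be the vertex set of its component.
Exactly one edge of the $T$-join $F+J$ leaves $Z\cap U$, so $|Z\cap U\cap T|$ is odd.
\end{proof}

The random join is needed only in the analysis.
The algorithm uses the next lemma.

\begin{lemma}\label{lem:dp}
Let $\tilde c\in\mathbb{Q}^E$ be nonnegative on $\Ein$, and let $a_A,b_A\ge0$ be rational rewards for the nonempty blocks $A$.
An admissible join $J$ minimizing
\[
 \tilde c(J)-\sum_A\big(a_A\vis_A(J)+b_A\crs_A(J)\big)
\]
can be computed in polynomial time.
\end{lemma}
\begin{proof}
We use dynamic programming over the block tree.
For $U\in\Bscr$ and $e\in\delta(U)$, consider the multi-subsets $J$ of $E[U]$ with two properties.
First, $\odd(J+e)\cap U=Q\cap U$.
Second, $J+e$ has exactly one edge in $\delta(U')$ for all $U'\in\Bscr$ with $U'\subseteq U$.
Let $\val(U,e)$ be the minimum, over these $J$, of $\tilde c(J)$ minus the rewards that $J+e$ earns at the blocks inside $U$.
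It is $\infty$ if there is no such $J$.
For $U=V$ we use the same definition without $e$, and this is the value we want.

Let $A$ be the block of $U$, and suppose that the values for the children of $U$ are known.
In $G_A$, delete the edges of $\delta(U)\setminus\{e\}$.
Give $e$ weight $0$, and give every other edge $f$ weight $\tilde c(f)$.
Then add $\val(U',f)$ to the weight of $f$ for every child $U'$ with $f\in\delta(U')$, also when $f=e$.
Delete the edges of infinite weight.
Now $\val(U,e)$ is the minimum of weight minus rewards at $A$, taken over the $Q_A$-joins that have degree one at every side vertex.

Each of the two rewards at $A$ is nonnegative and is earned by a single edge.
So we may enumerate a set $X$ of at most two edges, require $X$ to be in the join, and count only the rewards earned by $X$.
Add a sufficiently large constant to the weight of each edge for each of its ends that is a side vertex.
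All weights are then nonnegative.
The set $X$ together with a minimum-weight $(Q_A\symdiff\odd(X))$-join~\cite{EJ73} is a minimum-weight $Q_A$-join containing $X$.
It has degree one at all side vertices whenever this is possible.
If it does not, we discard $X$.
\end{proof}

\section{Bounding the cost of reconnection}\label{sec:reconnect}

For $h\ge0$, let $E_h:=\{e\in E:c(e)\le h\}$, and let $N_h(H)$ be the number of components of $(V,H+E_h)$.
Kruskal's algorithm shows that $\kappa(H)=\int_0^\infty(N_h(H)-1)\,dh$.
Hence
\begin{equation}\label{eq:integral}
 2\kappa(F+J)-\kappa(F)=\int_0^\infty D_h\,dh,\qquad\text{where}\quad D_h:=2N_h(F+J)-N_h(F)-1 .
\end{equation}

Contract every nonempty block, and let $M$ be the spanning tree that Kruskal's algorithm finds in the resulting graph, using our order of the edges.
This tree need not resemble the block tree.
Root $M$ at the block $A_0$ that contains $r$.
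For a nonempty block $A\ne A_0$, let $e_A$ be the edge of $M$ from $A$ to its parent, and put $p_A:=c(e_A)$.
Put $p_{A_0}:=0$.

The first edge of every boundary cut belongs to $M$.
By Lemma~\ref{lem:raise}, $u$ is therefore supported on $M$, and
\begin{equation}\label{eq:uh}
 u(E\setminus E_h)=\sum_{A:\,p_A>h}u_{e_A}.
\end{equation}

Fix a forest $F=F_S$.
Order the nonempty blocks so that each comes after its parent in $M$, and list the components of $(V,F)$ block by block.
Within $A_0$, start with the component containing $r$.
Within $A\ne A_0$, start with the component containing an end of $e_A$.
Let $K_A$ be the last component in $A$.

A component of $(V,F)$ is a \emph{leader} at level $h$ if it is the first one within its component of $(V,F+E_h)$.
There are $N_h(F)$ leaders.
If $k_A\ge2$, let $q_A\ge0$ be the number such that $K_A$ is a leader exactly for $h<q_A$.
If $k_A=1$, put $q_A:=0$.
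For an admissible join $J$, define
\[
 g_A(h):=\begin{cases}
 k_A-2\vis_A(J)&\text{if }h<p_A,\\
 k_A-1-2\crs_A(J)&\text{if }p_A\le h<q_A,\\
 \max\{k_A-2,0\}&\text{otherwise}.
 \end{cases}
\]
Let $\theta:=m_{2|T|-3}\ge\mu$, and set
\[
 \psi_h:=\begin{cases}
 N_h(F)-1-2|J\cap\Eout|&\text{if }h<\mu,\\
 |T|-2+\sum_Ag_A(h)&\text{if }\mu\le h<\theta,\\
 N_h(\emptyset)-1-2|J\cap(M\setminus E_h)|&\text{if }h\ge\theta,
 \end{cases}
 \qquad\qquad\Psi(F,J):=\int_0^\infty\psi_h\,dh .
\]
The sum is over the nonempty blocks.
The next lemma implies \eqref{eq:Psi}.

\begin{lemma}\label{lem:pointwise}
For every admissible join $J$ and every $h\ge0$, we have $D_h\le\psi_h$.
\end{lemma}
\begin{proof}
\emph{Case 1: $h<\mu$.}
Here $E_h=\emptyset$.
The outer edges of $J$ are bridges by Lemma~\ref{lem:bridge}.
So $N_h(F+J)\le N_h(F)-|J\cap\Eout|$, and the claim follows.

\smallskip\noindent
\emph{Case 2: $h\ge\theta$.}
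The edges of $M\setminus E_h$ form a forest even after all blocks and all edges of $E_h$ have been contracted.
So $N_h(F+J)\le N_h(F)-|J\cap(M\setminus E_h)|$.
The claim follows because $N_h(F)\le N_h(\emptyset)$.

\smallskip\noindent
\emph{Case 3: $\mu\le h<\theta$.}
Call a leader \emph{served} if its component in $(V,F+J+E_h)$ contains a vertex of $T$ or an earlier component of $(V,F)$.
Since $F+J$ is a $T$-join, at most $\frac12|T|$ components of $(V,F+J+E_h)$ meet $T$.
In each of the others, the first component of $(V,F)$ is an unserved leader.
Give value $-1$ to every served leader and $+1$ to every unserved one.
Then $D_h$ is at most $|T|-1$ plus the total value.
The component containing $r$ is a served leader.
So it suffices to show that the remaining leaders in a block $A$ have total value at most $g_A(h)$.

Suppose that $h<p_A$.
There are at most $k_A$ leaders in $A$, and we must show that one of them is served if $\vis_A(J)=1$.
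Let $v\in A$ be an end of an outer edge of $J$.
Let $Z$ be the union of $A$ and its descendants in $M$.
Every edge in $\delta(Z)$ is outer and costs at least $p_A>h$.
Hence the component of $v$ in $(V,F+E_h)$ lies inside $Z$.
Since $A$ is the first block in $Z$, the leader of this component lies in $A$.
It is served by Lemma~\ref{lem:bridge}.

Now suppose that $h\ge p_A$.
The first component in $A$ does not count: either it contains $r$, or the edge $e_A\in E_h$ joins it to an earlier component.
If $h\ge q_A$, the last component does not count either, and the total value is at most $\max\{k_A-2,0\}$.
If $h<q_A$, there are at most $k_A-1$ leaders to count, and $K_A$ is one of them.
An edge of $J$ leaving $K_A$ either ends in an earlier component in $A$ or is outer.
In both cases $K_A$ is served.
So the total value is at most $k_A-1-2\crs_A(J)$.
\end{proof}

Now sample $S$ by Lemma~\ref{lem:forest}, and then sample $J$ for $F=F_S$ by Lemma~\ref{lem:join}.

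\begin{lemma}\label{lem:expect}
For every $h\ge0$,
\[
 \Ex[\psi_h]+\tfrac12u(E\setminus E_h)\ \le\ \begin{cases}
 0&\text{if }h<\mu,\\
 2|T|-4&\text{if }\mu\le h<\theta,\\
 N_h(\emptyset)-1&\text{if }h\ge\theta.
 \end{cases}
\]
\end{lemma}
\begin{proof}
If $h<\mu$, then $N_h(F)-1=|S\cap\Eout|$.
Hence $\Ex[\psi_h]\le x(\Eout)-y(\Eout)=-u(E)$.
If $h\ge\theta$, the claim follows from $2\,\Ex|J\cap(M\setminus E_h)|=y(M\setminus E_h)\ge u(E\setminus E_h)$.

Let $\mu\le h<\theta$.
Assign to each block $A$ the allowance
\[
 \eta_A:=\begin{cases}
 0&\text{if }d_A=1,\\
 d_A-2&\text{if }d_A\ge2\text{ and }A\cap T=\emptyset,\\
 d_A-2+\frac12&\text{if }d_A\ge2\text{ and }A\cap T\ne\emptyset.
 \end{cases}
\]
Let $\ell$ be the number of leaves of the block tree.
Then $\sum_{A:\,d_A\ge2}(d_A-2)=\ell-2$.
By \eqref{eq:block}, every leaf meets $T$, so at most $|T|-\ell$ other blocks do.
Therefore
\[
 \sum_A\eta_A\le\ell-2+\tfrac12(|T|-\ell)\le|T|-2 .
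\]
By \eqref{eq:uh}, it suffices to prove for every nonempty block $A$ that $\Ex[g_A(h)]\le\eta_A$ if $h\ge p_A$, and that $\Ex[g_A(h)]+\frac12u_{e_A}\le\eta_A$ if $h<p_A$.

Suppose that $h\ge p_A$, and condition on $S$.
This fixes $k_A$ and $q_A$.
Since $k_A\le d_A$ and $\crs_A(J)=1$ with probability at least $\frac12$, the conditional expectation of $g_A(h)$ is at most $\max\{d_A-2,0\}\le\eta_A$.

Suppose that $h<p_A$.
If $d_A=1$, then $k_A=1$ and $\vis_A(J)=1$, so $g_A(h)+\frac12u_{e_A}\le-\frac12$.
If $d_A\ge2$, put $Y:=\frac12y(\delta(A))\le d_A$.
Lemma~\ref{lem:forest}(ii) and Lemma~\ref{lem:join} give
\[
 \Ex[g_A(h)]\le Y-\frac{2Y}{d_A}\le d_A-2 .
\]
If $A\cap T\ne\emptyset$, this is enough, because $u_{e_A}\le1$.
If $A\cap T=\emptyset$, Lemma~\ref{lem:forest}(iii) improves the bound on $\Ex[k_A]$ by $\frac12u(\delta(A))\ge\frac12u_{e_A}$.
\end{proof}

\section{Proof of the overall bound}\label{sec:overall}

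\begin{proof}[Proof of Theorem~\ref{thm:main}]
We first check that Algorithm~\ref{alg:main} runs in polynomial time.
Up to a term that does not depend on $J$, the objective $c(J)+\Psi(F,J)$ has the form required in Lemma~\ref{lem:dp}.
The rewards are
\[
 a_A=2\max\{\min\{p_A,\theta\}-\mu,\,0\},\qquad
 b_A=2\max\{\min\{q_A,\theta\}-\max\{p_A,\mu\},\,0\}.
\]
The vector $\tilde c$ arises from $c$ by subtracting $2\mu$ on every outer edge, and a further $2\max\{c(e)-\theta,0\}$ on every edge $e\in M$.

By \eqref{eq:Psi}, the $T$-tour built from $S$ costs at most
\[
 c(F_S)+\kappa(F_S)+c(J_S)+\Psi(F_S,J_S)\ \le\ c(S)+c(J_S)+\Psi(F_S,J_S).
\]
By the choice of $J_S$, the right-hand side does not decrease if we replace $J_S$ by the random join $J$ of Lemma~\ref{lem:join}.
So the output costs at most
\begin{equation}\label{eq:total}
 \Ex[c(S)]+\Ex[c(J)]+\Ex[\Psi(F_S,J)]\ \le\ \tfrac32c(x)+\tfrac12c(u)+\int_0^\infty\Ex[\psi_h]\,dh .
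\end{equation}
We have $c(u)=\int_0^\infty u(E\setminus E_h)\,dh$.
For $h\ge\theta$ we have $N_h(\emptyset)-1=|\{i\le2|T|-4:m_i>h\}|$.
By Lemma~\ref{lem:expect}, the last two terms of \eqref{eq:total} therefore sum to at most
\[
 (2|T|-4)(\theta-\mu)+\sum_{i=1}^{2|T|-4}(m_i-\theta)=\Delta.\qedhere
\]
\end{proof}

\section{On removing the additive term}\label{sec:barrier}

The number of summands in $\Delta$ cannot be made sublinear without settling the general question.

\begin{proposition}
Suppose that every instance has a $T$-tour of cost at most $\frac32\LP+f(|T|)\,m_1$, where $f(t)=o(t)$.
Then every instance has a $T$-tour of cost at most $\frac32\LP$.
\end{proposition}
\begin{proof}
Take $k$ copies of an instance and identify the copies of one vertex.
As the new terminal set, take the symmetric difference of the copies of $T$.
The copies of $x$ together dominate a convex combination of spanning trees.
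A cut with an even number of terminals on each side either splits two copies, each of which contributes at least $1$, or is such a cut within one copy.
So the new LP value is at most $k\cdot\LP$.
A solution of the new instance restricts to a $T$-tour in each copy.
One of these costs at most $\frac32\LP+o(k)\,m_1/k$.
Now let $k\to\infty$.
\end{proof}

The general bound would in turn have a consequence for ordinary tours.

\begin{proposition}\label{prop:balanced}
Suppose that every instance has a $T$-tour of cost at most $\frac32\LP$.
Let $z\in[0,1]^E$ have value at least $2$ on every cut of $G$.
Then there is a random $\emptyset$-tour $H$, with multiplicities $H_e$, such that
\[
 \Ex[H_e]\le\tfrac32z_e\qquad\text{and}\qquad\Pr[H_e\text{ is odd}]\le\tfrac12\qquad\text{for all }e\in E.
\]
\end{proposition}
\begin{proof}
Let $\alpha,\beta\in\mathbb{R}_{\ge0}^E$ and $k\ge2$.
Replace each edge $e$ by a path of $k+1$ edges.
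The first $k$ edges get cost $\alpha_e/k$ and LP value $1$.
The last edge gets cost $\beta_e$ and LP value $z_e$.
Let $P$ consist of the first $k$ edges of all these paths, and put $T:=\odd(P)$.

This vector is feasible for \eqref{eq:lp}.
It dominates a convex combination of connected spanning subgraphs, because $z$ does.
A cut that splits $V$ has value at least $2$.
Any other cut has a shore that consists of intervals in the interiors of the paths.
Each maximal interval contributes at least $1$, and it contributes $2$ unless it contains the unique terminal in the interior of its path.
So the cut has value at least $2$ if the shore contains an even number of terminals.

Take a $T$-tour of cost at most $\frac32(\alpha(E)+\beta(z))$, with all multiplicities at most $2$.
Let $H_e$ be the multiplicity of the last edge of the path of $e$.
The first $k$ edges of this path have odd multiplicity if $H_e$ is even, and even multiplicity if $H_e$ is odd.
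In the second case at most one of them is missing.
It follows that $H$ is an $\emptyset$-tour in $G$ and that
\[
 \beta(H)+\big(1-\tfrac2k\big)\sum_{e:\,H_e\text{ odd}}\alpha_e\ \le\ \tfrac32\beta(z)+\tfrac12\alpha(E).
\]
There are only finitely many candidates for $H$, so one of them satisfies this inequality without the factor $1-\frac2k$.
Since $\alpha,\beta\ge0$ were arbitrary, the separating hyperplane theorem gives the distribution.
\end{proof}

The first inequality in Proposition~\ref{prop:balanced} is Wolsey's theorem.
His construction does not give the second.
If a tree uses $e$ with probability $z_e$, and the join then uses $e$ with conditional probability $\frac12z_e$, the multiplicity of $e$ is odd with probability $\frac32z_e-z_e^2$.
For $z_e=\frac34$ this is $\frac9{16}$.
We do not know whether both inequalities can always be achieved together.

\end{document}
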